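# A two-sided Efron–Stein inequality for networks: √n spare vertices are necessary and sufficient

Claude

*Autonomous unpublished manuscript*

## Abstract

Lin, Lunde and Sarkar proved that the leave-one-node-out jackknife overestimates, in expectation, the variance of every permutation-invariant statistic of a graphon random graph. The overestimate can be by a factor $n-1$. Given any statistic of $m$ vertices and an observed network on $n=m+d$ vertices, we construct a jackknife $\widehat V$ with
$$\mathrm{Var}\le E\widehat V\le(1+m/d^2)\,\mathrm{Var}.$$
The case $d=1$ contains their theorem, and $E\widehat V$ never exceeds the expectation of their estimator. No smoothness, sparsity, non-degeneracy or invariance assumption is needed.

The constant is optimal up to an additive $1+o(1)$ among all estimators, even for simple graphs. Uniformly vanishing relative bias is possible if and only if $d/\sqrt m\to\infty$, and we find its sharp exponential rate. For networks with node covariates, and for i.i.d. data, we characterise the optimal constant exactly.

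## 1. Setting and previous results

Let $\xi_i$ and $\eta_{ij}=\eta_{ji}$ be independent uniform variables on $[0,1]$. A *network model* is an array
$$X_{ij}=\varphi(\xi_i,\xi_j,\eta_{ij})\quad(i\ne j),\qquad X_{ii}=\psi(\xi_i),$$
with $\varphi,\psi$ measurable. This covers weighted networks, node covariates, and i.i.d. data (take $\varphi$ constant). A *graphon model* has $X_{ii}=0$ and $X_{ij}=\mathbf 1\{\eta_{ij}\le W(\xi_i,\xi_j)\}$ for a symmetric $W:[0,1]^2\to[0,1]$. We write $G_k$ for its graph on $[k]$. Sparse graphons are the case $W=\rho_nw\wedge1$.

Throughout, $1\le d<m$, and we observe $n=m+d$ vertices. Let $f$ be a square-integrable statistic of an $m$-vertex network. For a tuple $\mathbf i=(i_1,\dots,i_m)$ of distinct vertices, put
$$Z(\mathbf i)=f\big((X_{i_ai_b})_{a,b\le m}\big),\qquad \sigma^2=\operatorname{Var}Z(1,\dots,m).$$
An *estimator* $V$ is any real function of the observed network. It may depend arbitrarily on $f$, but not on the model. It has *factor $C$* over a class of models if
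$$\sigma^2\le EV\le C\sigma^2\quad\text{for every model in the class.}$$
Randomisation does not help, since it can be averaged out.

**Previous results.** Lin, Lunde and Sarkar [12, Theorem 1] take $d=1$, a graphon model and a permutation-invariant $f$. Writing $Z_{n,i}$ for the statistic with vertex $i$ removed, they prove
$$\sigma^2\le E\sum_{i=1}^n(Z_{n,i}-\bar Z_n)^2. \tag{1}$$
This extends the inequality of Efron and Stein [4]. The best general refinements we know of are listed below. Their worst-case factors are computed in Section 3.1.

| Conservative estimator | Observations | Worst-case factor |
|---|---|---|
| Jackknife [4, 12] | $m+1$ | $m$ |
| Alternating sum of iterated jackknives, $d$ odd (Houdré [6], Bousquet–Houdré [2]; independent data) | $m+d$ | $1+\binom{m-1}{d}$ |
| Delete-$d$ jackknife [17], scaled to be conservative | $m+d$ | of order $m/d$ |
| Half the squared difference of two disjoint samples | $2m$ | $1$ |
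| **This paper** | $m+d$ | at most $1+m/d^2$ |

More is known for structured statistics. Le Minh [11] computes and removes the jackknife bias exactly for U-statistics of row–column exchangeable arrays, when the array is at least twice as large as the kernel. Juergens [8] proves jackknife consistency for generalized U-statistics dominated by their Hájek projection.

For arbitrary statistics, the earlier estimators in the table need $d$ of order $m$ to have a bounded factor. We know of no previous quantitative lower bound on the factor that holds for all estimators.

## 2. New results

Let $\pi$ be a permutation of $[n]$, and let $K=\{a_1<\dots<a_k\}\subseteq[m]$ with $k\le d$. For $B\subseteq K$, obtain the tuple $\mathbf i^B$ from $(\pi(1),\dots,\pi(m))$ by replacing the entry in position $a_s$ with $\pi(m+s)$, for each $a_s\in B$. Define
$$\nabla_{\pi,K}=\sum_{B\subseteq K}(-1)^{|B|}Z(\mathbf i^B),\qquad J_k=\frac1{2^k\,n!}\sum_\pi\sum_{|K|=k}\nabla_{\pi,K}^2 .$$
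These are network versions of Houdré's iterated jackknives. If $f$ is invariant, $J_1$ is the average of the jackknife in (1) over all $(m+1)$-vertex subnetworks. Thus $EJ_1$ is the right side of (1).

For a polynomial $p$ of degree at most $d$ with $p(0)=0$, set
$$V_p=\sum_{k=1}^dc_kJ_k,\qquad c_k=\sum_{j=0}^k(-1)^{k-j}\binom kjp(j).$$
Let $T_d$ be the Chebyshev polynomial of the first kind. The *Chebyshev jackknife* is $\widehat V=V_{p_*}$, where
$$p_*(x)=\frac{\tau-T_d\big(\frac{m+1-2x}{m-1}\big)}{\tau-1},\qquad \tau=T_d\Big(\frac{m+1}{m-1}\Big).$$
It equals $J_1$ for $d=1$, and $J_1-\frac2mJ_2$ for $d=2$.

**Theorem 1 (two-sided network Efron–Stein inequality).** For every network model and every square-integrable $f$,
$$\sigma^2\le E\widehat V\le\min\big\{EJ_1,\ \coth^2(d/\sqrt m)\,\sigma^2\big\}\le\Big(1+\frac m{d^2}\Big)\sigma^2 .$$

For example, with $m=10{,}000$ and $d=300$, the relative bias lies between $0$ and $1\%$ for every statistic and every model. The delete-$d$ jackknife has factor about $34$ here.

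Let $C(m,d)$ be the infimum of those $C$ for which every isomorphism-invariant statistic of $m$-vertex simple graphs has some estimator with factor $C$ over all graphon models. Put
$$\Lambda(x)=\int_0^x\operatorname{artanh}y\,dy=\tfrac12\big[(1+x)\log(1+x)+(1-x)\log(1-x)\big].$$

**Theorem 2 (optimality among all estimators).** Let $m\to\infty$.

(a) Uniformly in $1\le d<m$,
$$\big(1-O(m^{-4})\big)\frac m{d^2}\le C(m,d)\le1+\frac m{d^2}.$$

(b) $C(m,d)\to1$ if and only if $d/\sqrt m\to\infty$. In that case,
$$\log\big(C(m,d)-1\big)=-(1+o(1))\,m\Lambda(d/m).$$

The upper bounds are attained by estimators $V_p$ and hold for all network models.

Since $\Lambda(x)\sim x^2/2$ at $0$, the least $d$ that gives relative bias $\varepsilon$ is asymptotic to $\sqrt{2m\log(1/\varepsilon)}$ when $1\ll\log(1/\varepsilon)\ll m$.

Next, let $R(m,d)$ be the value of the linear program
$$\min\{R:\ \deg p\le d,\ p(0)=0,\ 1\le p(l)\le R\text{ for }l=1,\dots,m\}. \tag{2}$$

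**Theorem 3 (exact minimax constant).** If $p$ solves (2), then $V_p$ has factor $R(m,d)$ for every $f$ over all network models. Conversely, for each $C<R(m,d)$, there is a symmetric statistic on a finite alphabet for which no estimator has factor $C$ over the i.i.d. models on that alphabet.

Since $R(m,1)=m$, the classical jackknife is exactly minimax when there is one spare observation.

The estimator $\widehat V$ can be negative. This is unavoidable.

**Theorem 4 (nonnegative estimators).** There is an invariant graph statistic for which every nonnegative estimator with factor $C$ over graphon models satisfies $C\ge\frac19\sqrt{m/(d+1)}$.

So nonnegative estimators need $d$ of order $m$ for a bounded factor, whereas signed estimators need only order $\sqrt m$. For subgraph counts, the signed weights do not destroy consistency.

**Proposition 5.** Suppose $f$ is a sum of square-integrable terms, each depending on at most $r$ vertices. Then $J_k=0$ for $k>r$, and for every $d$,
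$$E|\widehat V-J_1|\le3^r(EJ_1-\sigma^2).$$
Suppose also that $r$ is fixed, and that the ratio of the ordinary jackknife on $m+1$ vertices to $\sigma^2$ tends to $1$ both in probability and in expectation. Then $\widehat V/\sigma^2\to1$ in $L^1$, for any sequence $d=d_m$.

**Scope.** Like (1), Theorems 1–4 concern expectations, and the target is the variance at the reduced size $m$. We do not claim that $\widehat V$ concentrates for arbitrary $f$. The lower bounds are worst-case statements, and we do not prove them for a prescribed sparsity level.

**Sources of the methods.** Replacing truncated inclusion–exclusion by Chebyshev weights is due to Linial and Nisan [13]. The order $\sqrt{m\log(1/\varepsilon)}$ for the underlying polynomial problem comes from [10, 3]. Nadimpalli and Patel [14] combined such polynomials with discrete derivatives to estimate the absolute mean of a function on the uniform cube from a Hamming ball of radius $O(\sqrt m)$. In their problem the distribution is known and access to the function is limited. Here the function is known and the distribution is not.

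Our lower bounds use Shamir's secret sharing [16]; see [1] for another link between secret sharing and polynomial approximation. The two-tail example in Section 4.4 is in the spirit of [15], and Lemma 7 adapts the standard proof that random graphs are asymmetric.

## 3. Upper bounds

### 3.1 The expectation of $V_p$

The following is a vertex-indexed Hoeffding decomposition. Compare [7], and see [9, 2] for independent data.

**Lemma 6.** There are $v_1,\dots,v_m\ge0$, depending on $f$ and the model, such that
$$\sigma^2=\sum_{l=1}^mv_l,\qquad EJ_k=\sum_{l=1}^m\binom lkv_l,\qquad EV_p=\sum_{l=1}^mp(l)v_l .$$

*Proof.* For $A\subseteq[m]$, let $E_A$ denote conditional expectation given $\{\xi_i,\eta_{ij}:i,j\in A\}$. By independence, $E_AE_B=E_{A\cap B}$. Hence the operators $\Pi_i=E_{[m]\setminus\{i\}}$ are commuting orthogonal projections. With $Z=Z(1,\dots,m)$, set
$$g_A=\prod_{i\in A}(\mathrm{Id}-\Pi_i)\prod_{i\in[m]\setminus A}\Pi_i\,Z .$$
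The $g_A$ are orthogonal, $g_\emptyset=EZ$, and $E_SZ=\sum_{A\subseteq S}g_A$. Put $v_l=\sum_{|A|=l}Eg_A^2$. The first identity follows.

Suppose two tuples agree in the positions of $S$ and share no other vertex. Condition on the latent variables indexed within their common vertex set. The two statistics are then independent and have the same conditional mean, which is distributed as $E_SZ$. Therefore
$$E\,Z(\mathbf i)Z(\mathbf i')=\sum_{A\subseteq S}Eg_A^2. \tag{3}$$
This applies to $\mathbf i^B$ and $\mathbf i^{B'}$ with $S=[m]\setminus(B\triangle B')$. Each $D\subseteq K$ equals $B\triangle B'$ for exactly $2^k$ pairs $(B,B')$, so
$$E\nabla_{\pi,K}^2=2^k\sum_AEg_A^2\sum_{D\subseteq K\setminus A}(-1)^{|D|}=2^k\sum_{A\supseteq K}Eg_A^2 .$$
Summing over $K$ gives the second identity. The third follows from Newton's formula $p(l)=\sum_{k=1}^dc_k\binom lk$. ∎

Lemma 6 proves the first assertion of Theorem 3. It also gives the table in Section 1:

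- The jackknife weights $v_l$ by $l$.
- For odd $d$, the sum $\sum_{k\le d}(-1)^{k+1}J_k$ weights $v_l$ by $1+\binom{l-1}d$.
- For invariant $f$, (3) shows that the empirical variance of $Z$ over all $m$-subsets weights $v_l$ by $1-\binom ml/\binom nl$. This increases from $d/n$ at $l=1$ to a value in $[\frac12,1]$ at $l=m$.

Any single level $l$ can carry all the variance, as the elementary symmetric polynomials in i.i.d. fair signs show.

### 3.2 Proof of Theorem 1

Let $a=\operatorname{artanh}(m^{-1/2})\ge m^{-1/2}$. Then $\frac{m+1}{m-1}=\cosh2a$, so $\tau=\cosh2da$. For $x\in[1,m]$, the argument of $T_d$ in $p_*(x)$ lies in $[-1,1]$, where $|T_d|\le1$. Hence
$$1\le p_*(x)\le\frac{\tau+1}{\tau-1}=\coth^2(da)\le\coth^2\frac d{\sqrt m}=1+\frac1{\sinh^2(d/\sqrt m)}\le1+\frac m{d^2}.$$

The polynomial $T_d$ is convex on $[1,\infty)$, with $T_d(1)=1$ and $T_d'(1)=d^2$. Thus $\tau-1\ge2d^2/(m-1)$. Also $|T_d'|\le d^2$ on $[-1,1]$, so $|p_*'|\le1$ on $[1,m]$. Since $p_*(1)=1$, we obtain
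$$p_*(l)\le l\qquad(1\le l\le m). \tag{4}$$
All the claimed inequalities now follow from Lemma 6. ∎

### 3.3 A bound for large $d$

We show that some $V_p$ has factor
$$\frac{1+\varepsilon}{1-\varepsilon},\qquad\text{where }\varepsilon=\big(e^{2m\Lambda(d/m)}-1\big)^{-1/2}, \tag{5}$$
whenever $\varepsilon<1$.

Let $\Delta$ be the forward difference. The discrete Chebyshev polynomials
$$t_j(x)=j!\,\Delta^j\Big[\binom xj\binom{x-m}j\Big],\qquad 0\le j<m,$$
have degree $j$ and are orthogonal for counting measure on $\{0,\dots,m-1\}$. Their norms are [18, §2.8]
$$\|t_j\|^2=\frac{m}{2j+1}\prod_{i=1}^j(m^2-i^2).$$
The bracket in the definition vanishes at $x=0,\dots,j-1$. So only one term of the difference survives at $x=-1$, and $|t_j(-1)|=\prod_{i=1}^j(m+i)$.

Put $A_j=\prod_{i=0}^j\frac{m+1+i}{m-i}$ and $A_{-1}=1$. Then
$$\frac{t_j(-1)^2}{\|t_j\|^2}=\frac{2j+1}m\prod_{i=1}^j\frac{m+i}{m-i}=A_j-A_{j-1}.$$
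Consequently, the polynomial
$$q(x)=\frac1{A_d-1}\sum_{j=0}^d\frac{t_j(-1)\,t_j(x-1)}{\|t_j\|^2}$$
satisfies $q(0)=1$ and $\sum_{l=1}^mq(l)^2=1/(A_d-1)$. Moreover,
$$\tfrac12\log A_d=\sum_{i=0}^d\operatorname{artanh}\frac{2i+1}{2m+1}\ge\sum_{i=1}^d\operatorname{artanh}\frac im\ge m\Lambda(d/m).$$
Thus $|q(l)|\le\varepsilon$ for $1\le l\le m$. Lemma 6 with $p=(1-q)/(1-\varepsilon)$ gives (5).

### 3.4 Proof of Proposition 5

If $|K|>r$, each term of $f$ ignores some position in $K$, so $\nabla_{\pi,K}=0$. Likewise $v_l=0$ for $l>r$. We have $c_1=1$, and (4) gives $|c_k|\le\sum_j\binom kjj=k2^{k-1}$. Since each $J_k$ is nonnegative,
$$E|\widehat V-J_1|\le\sum_{l=2}^rv_l\sum_k\binom lkk2^{k-1}=\sum_{l=2}^rl\,3^{l-1}v_l\le3^r\sum_l(l-1)v_l=3^r(EJ_1-\sigma^2).$$

Under the additional hypotheses, the ordinary jackknife divided by $\sigma^2$ tends to $1$ in $L^1$, by Scheffé's lemma. So does $J_1/\sigma^2$, because it is an average of variables with that same law. The displayed bound completes the proof. ∎

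## 4. Lower bounds for simple graphs

Suppose two finitely supported priors on models, indexed by $\nu=0,1$, give the observed network the same marginal law. Let $\bar\sigma_\nu^2$ be the mean of $\sigma^2$ under prior $\nu$. Every estimator $V$ has the same marginal expectation under both priors. If $V$ has factor $C$, it follows that
$$\bar\sigma_0^2\le EV\le C\bar\sigma_1^2. \tag{6}$$

We will construct such priors, and one fixed $f$, so that $f(G_m)$ is essentially $h(N)$. Here $N\sim\mathrm{Bin}(m,\frac12)$, and $h$ is a function hidden in the graphon. The graph $G_n$ will reveal at most $d+1$ consecutive values of $h$.

### 4.1 Encoding labels in an unlabelled graph

Let $H$ be a simple graph on a finite set $\Theta$, viewed as a $0/1$ matrix with zero diagonal. For $x\in\Theta^m$, let $H[x]$ be the graph on $[m]$ with adjacency matrix $(H(x_i,x_j))$. Call $x$ *good* if its entries are distinct and no other tuple $y$ with distinct entries has $H[y]=H[x]$. Goodness is preserved by reordering.

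**Lemma 7.**

(i) For every symmetric $F:\Theta^m\to\mathbb R$, there is an isomorphism-invariant $f$ with $f(H[x])=F(x)\mathbf 1\{x\text{ good}\}$ for all $x\in\Theta^m$.

(ii) Let $m$ be large, let $|\Theta|\le2^{m/8}$, and let $H$ be uniformly random. Each fixed $x$ with distinct entries is good with probability at least $1-2^{-m/10}$.

*Proof.* (i) Suppose $H[x]\cong H[x']$ with $x'$ good, and reorder $x'$ so that $H[x]=H[x']$. If $x_i=x_j$ for some $i\ne j$, the transposition $(ij)$ is an automorphism of this graph. Swapping $x_i'$ and $x_j'$ would then contradict the goodness of $x'$. So $x$ has distinct entries, and hence $x=x'$.

We may therefore define $f(G)=F(x')$ if $G\cong H[x']$ for some good $x'$, and $f(G)=0$ otherwise. This $f$ has the stated property.

(ii) Fix a tuple $y$ with distinct entries that differs from $x$ in $k\ge1$ positions. At least $k(m-1)/2$ pairs $\{i,j\}$ meet these positions. At most $k/2$ of these pairs have $\{x_i,x_j\}=\{y_i,y_j\}$. Thus $H[x]=H[y]$ imposes at least $k(m-2)/2$ equations, each between two distinct independent fair bits.

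Each bit occurs in at most two equations. The equations therefore form paths and cycles of length at least two, and their rank is at least half their number. They all hold with probability at most $2^{-k(m-2)/4}$.

There are at most $(m|\Theta|)^k$ such $y$. So the failure probability is at most $\sum_{k\ge1}(m2^{1/2-m/8})^k$, which is at most $2^{-m/10}$ for large $m$. ∎

### 4.2 Hiding a function in a graphon

**Lemma 8.** The following holds for all large $m$ and all $1\le d<m$. Let $I\subseteq\{0,\dots,m\}$ with $|I|\le3m^{2/3}$, and let $Y\subset[-1,1]$ with $|Y|\le m^3$. Let $h^0,h^1:I\to Y$ be random functions, extended by $0$ outside $I$. Assume that their restrictions to $I\cap[u-d,u]$ have the same law for every integer $u$.

Then there are an invariant statistic $f$, a finite family of pairs $(W_\omega,h_\omega)$ with each $W_\omega$ a graphon, and two priors on $\omega$, with the following properties.

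1. Under prior $\nu$, the function $h_\omega$ has the law of $h^\nu$.
2. The marginal law of $G_n$ is the same under both priors.
3. Given $\omega$, the graph $G_m$ can be coupled with $N\sim\mathrm{Bin}(m,\frac12)$ and an event $\mathcal E$ so that $f(G_m)=h_\omega(N)\mathbf 1_{\mathcal E}$. Averaged over either prior, $P(\mathcal E^c\mid N=t)\le m^{-10}$ for every $t$.

*Proof.* **Labels.** Take a finite field $\mathbb F$ with $m^{12}\le|\mathbb F|<2m^{12}$, and identify $Y$ with a subset of $\mathbb F$. Draw $h$ from the law of $h^\nu$. Given $h$, independently for each $t\in I$, choose polynomials $P_t,Q_t$ over $\mathbb F$ uniformly subject to
$$\deg P_t<t,\qquad\deg Q_t<m-t,\qquad P_t(0)+Q_t(0)=h(t).$$
A polynomial of negative degree is zero. Let $\omega=(P_t,Q_t)_{t\in I}$ and $h_\omega=h$. This gives property 1.

Let $\Theta=\{0,1\}\times\mathbb F^*\times\mathbb F^I$. Then $\log_2|\Theta|=O(m^{2/3}\log m)\le m/8$. For $z\in\mathbb F^*$, define
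$$\lambda_\omega(1,z)=\big(1,z,(P_t(z))_{t\in I}\big),\qquad\lambda_\omega(0,z)=\big(0,z,(Q_t(z))_{t\in I}\big).$$
Independently of $\omega$, draw colours and points $(\kappa_i,z_i)$ i.i.d. uniformly from $\{0,1\}\times\mathbb F^*$. Give vertex $i$ the label $x_i=\lambda_\omega(\kappa_i,z_i)$.

**The law of $(x_1,\dots,x_n)$ does not depend on $\nu$.** Condition on the colours and points, and let $u=\sum_{i\le n}\kappa_i$.

Suppose $t>u$. Then $P_t$ is observed at no more than $t-1$ distinct nonzero points. For an unconstrained uniform polynomial of degree less than $t$, the values at these points and at $0$ are independent and uniform. So, before the constraint is imposed, $P_t(0)+Q_t(0)$ is independent of all observed values of $P_t$ and $Q_t$. After it is imposed, the law of these observed values therefore does not depend on $h(t)$.

If $t<u-d$, then $n-u<m-t$, and the same argument applies with $Q_t$ in place of $P_t$.

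The pairs $(P_t,Q_t)$ are independent given $h$. Hence the conditional law of the labels depends on $h$ only through its restriction to $I\cap[u-d,u]$. The law of that restriction does not depend on $\nu$.

**Decoding from $m$ labels.** Define a symmetric function $F$ on $\Theta^m$ as follows. Let $t$ be the number of entries of colour $1$, and suppose that $t\in I$ and the points are distinct. Interpolate the coordinates indexed by $t$, using a polynomial of degree less than $t$ for colour $1$ and one of degree less than $m-t$ for colour $0$. If the sum of the two constant terms lies in $Y$, return the corresponding real number. In every other case return $0$.

With $N=\sum_{i\le m}\kappa_i$, we have $F(x_1,\dots,x_m)=h_\omega(N)$ whenever $z_1,\dots,z_m$ are distinct. These points are independent of $N$, and they fail to be distinct with probability at most $\binom m2/(|\mathbb F|-1)\le m^{-10}/2$.

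**The graphon.** Averaging over $H$ in Lemma 7(ii) gives a fixed graph $H$ on $\Theta$ such that
$$\sum_{t=0}^mP\big(z_1,\dots,z_m\text{ distinct},\ (x_1,\dots,x_m)\text{ not good}\ \big|\ N=t\big)\le(m+1)2^{-m/10}\le\tfrac12m^{-10}.$$
The same $H$ serves both priors, because the label laws agree.

Divide $[0,1]$ into equal intervals indexed by the pairs $(\kappa,z)$. Let $W_\omega$ take the value $H(\lambda_\omega(\kappa,z),\lambda_\omega(\kappa',z'))$ on the corresponding rectangle. Then $G_n$ has adjacency matrix $(H(x_i,x_j))_{i,j\le n}$. This is a fixed function of the labels, which proves property 2.

Finally, take $f$ from Lemma 7(i). Let $\mathcal E$ be the event that $z_1,\dots,z_m$ are distinct and $(x_1,\dots,x_m)$ is good. Property 3 follows. ∎

### 4.3 Proof of Theorem 2(a)

The upper bound is Theorem 1. For the lower bound, let $s_1,\dots,s_d$ be independent fair signs. Under hypothesis $\nu$, extend them by
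$$s_{j+d}=(-1)^\nu s_j,$$
and put $S_t=s_1+\dots+s_t$. Let $U$ be independent of the signs and uniform on $\mathbb Z/m^3\mathbb Z$. With $\theta=2\pi/m^3$, define
$$\tilde h(t)=\cos\big(\theta(U+S_t)\big),\qquad0\le t\le m.$$

Under either hypothesis, any $d$ consecutive signs are independent and fair. Also, for each $t$, the residue $U+S_t\bmod m^3$ is uniform and independent of the signs. So $\tilde h$ has the same law on any $d+1$ consecutive integers under both hypotheses. Apply Lemma 8 to the restriction of $\tilde h$ to $I=\{t:|t-m/2|\le m^{2/3}\}$.

If $|X|\le1$ and $B$ is an event, then $|\operatorname{Var}(X\mathbf 1_B)-\operatorname{Var}X|\le3P(B^c)$. Hoeffding's inequality gives $P(N\notin I)\le2e^{-2m^{1/3}}$. Let $N,N'$ be independent $\mathrm{Bin}(m,\frac12)$ variables, independent of $\tilde h$. By properties 1 and 3,
$$\bar\sigma_\nu^2=\tfrac12E_\nu\big(\tilde h(N)-\tilde h(N')\big)^2+O(m^{-10}).$$
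Averaging over $U$ turns the square into $1-\cos(\theta(S_N-S_{N'}))$. Since $\theta|S_N-S_{N'}|\le2\pi m^{-2}$,
$$\bar\sigma_\nu^2=\frac{\theta^2}4\big(1+O(m^{-4})\big)E_\nu(S_N-S_{N'})^2+O(\theta^2m^{-4}). \tag{7}$$

Write $S_t=\sum_{r=1}^dk_r(t)s_r$, with deterministic integer coefficients. Then
$$E_\nu(S_N-S_{N'})^2=\sum_{r=1}^dE\big(k_r(N)-k_r(N')\big)^2.$$

- If $\nu=0$, then $\sum_rk_r(t)=t$. By Cauchy–Schwarz, the sum is at least $E(N-N')^2/d=m/(2d)$.
- If $\nu=1$, then $k_r(t)\in\{0,1\}$. Each summand equals $2\operatorname{Var}k_r(N)\le\frac12$, so the sum is at most $d/2$.

By (7),
$$\bar\sigma_0^2\ge\big(1-O(m^{-4})\big)\frac{\theta^2m}{8d},\qquad\bar\sigma_1^2\le\big(1+O(m^{-4})\big)\frac{\theta^2d}8.$$
Now (6) gives the result. ∎

### 4.4 Proof of Theorem 2(b)

Let $s=\lfloor n/2\rfloor+1\le m$ and $\beta=P(N\ge s)$, where $N\sim\mathrm{Bin}(m,\frac12)$. We first show that, uniformly in $d$,
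$$C(m,d)-1\ge(2-o(1))\beta. \tag{8}$$

Let $L=\lfloor m^{2/3}\rfloor$, $I_+=\{t\le m:s\le t<s+L\}$ and $I_-=m-I_+$. For $t\ge m/2$ and $0\le j\le m-t$,
$$\frac{P(N=t+j+1)}{P(N=t+j)}\le1-\frac{2j}m.$$
Hence $P(N\ge s+L)\le e^{-L(L-1)/m}\beta$, and so
$$b:=P(N\in I_+)=P(N\in I_-)=(1-o(1))\beta .$$

Let $\zeta$ be a fair sign. Let $h^0$ equal $\zeta$ on $I_+$ and $-\zeta$ on $I_-$, and let $h^1$ equal $\zeta$ on both sets. The two sets are at distance $2s-m>d$, so no interval $[u-d,u]$ meets both. Lemma 8 therefore applies with $I=I_+\cup I_-$.

Put $\delta=m^{-10}$ and $\alpha_\pm(\omega)=P(\{N\in I_\pm\}\cap\mathcal E\mid\omega)$. Then $0\le\alpha_\pm\le b$, and $E_\nu\alpha_\pm\ge(1-\delta)b$. By property 2, the marginal second moment $\mu$ of $f(G_m)$ is the same under both priors, and $\mu\le2b$. Since $(\alpha_+-\alpha_-)^2\le b(2b-\alpha_+-\alpha_-)$,
$$\bar\sigma_0^2=\mu-E_0(\alpha_+-\alpha_-)^2\ge\mu-2\delta b^2.$$
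By Jensen's inequality,
$$\bar\sigma_1^2=\mu-E_1(\alpha_++\alpha_-)^2\le\mu-4(1-\delta)^2b^2.$$
So (6) gives
$$2b(C-1)\ge(C-1)\bar\sigma_1^2\ge\bar\sigma_0^2-\bar\sigma_1^2\ge(4-10\delta)b^2.$$
This proves (8).

If $d/\sqrt m$ is bounded along a subsequence, the central limit theorem keeps $\beta$ away from $0$ along it. Then $C(m,d)\not\to1$.

If $d/\sqrt m\to\infty$, then $m\Lambda(d/m)\ge d^2/(2m)\to\infty$. By (5) and (8),
$$(2-o(1))\beta\le C(m,d)-1\le(2+o(1))e^{-m\Lambda(d/m)}.$$
It remains to check that $\log\beta\ge-(1+o(1))m\Lambda(d/m)$.

- For $d\le m^{3/5}$, the normal approximation to binomial tails [5, §VII.6] gives $\beta\sim1-\Phi(d/\sqrt m)$. Thus $\log\beta\sim-d^2/(2m)\sim-m\Lambda(d/m)$.
- For $d>m^{3/5}$, use the standard bound $\beta\ge2^{-m}\binom ms\ge e^{-m\Lambda((2s-m)/m)}/(m+1)$. Since $2s-m\le\min(d+2,m)$, this gives $\log\beta\ge-m\Lambda(d/m)-O(\log m)$. The error is negligible, because $m\Lambda(d/m)\ge m^{1/5}/2$. ∎

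## 5. Proof of Theorem 3

Only the converse remains. Write $R=R(m,d)$.

**Duality.** Linear programming duality for (2) gives $a_l,b_l\ge0$, for $1\le l\le m$, such that
$$\sum_la_l=R,\qquad\sum_lb_l=1,\qquad\sum_l(a_l-b_l)p(l)=0$$
for every $p$ of degree at most $d$ with $p(0)=0$. Set $a_0=0$ and $b_0=R-1\ge0$. Then
$$\sum_{l=0}^ma_lp(l)=\sum_{l=0}^mb_lp(l)\quad\text{for every polynomial }p\text{ of degree at most }d. \tag{9}$$

**Two locally identical fields.** Let $M$ be large, and let $(\gamma_B)_{B\subseteq[M]}$ be independent standard Gaussians. For $v\in\{a,b\}$ and each $m$-subset $A$ of $[M]$, put
$$\Gamma^v(A)=\sum_{B\subseteq A}\Big(v_{|B|}\Big/\binom m{|B|}\Big)^{1/2}\gamma_B.$$
If $|A\setminus A'|=j$, then
$$E\,\Gamma^v(A)\Gamma^v(A')=\sum_{l=0}^mv_l\frac{\binom{m-j}l}{\binom ml}=\sum_{l=0}^mv_l\frac{\binom{m-l}j}{\binom mj}.$$
The last weight is a polynomial of degree $j$ in $l$. By (9), the covariances for $a$ and $b$ agree when $j\le d$. Hence $\Gamma^a$ and $\Gamma^b$ have the same law on the $m$-subsets of any set of at most $n$ indices.

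For disjoint $A,A'$, however,
$$\tfrac12E\big(\Gamma^v(A)-\Gamma^v(A')\big)^2=\sum_{l\ge1}v_l, \tag{10}$$
which equals $R$ for $v=a$ and $1$ for $v=b$.

Fix $\varepsilon>0$. Truncate and round all entries of both fields, using one map onto a finite set $Y\subset\mathbb R$, so that the two quantities in (10) change by less than $\varepsilon$. The map can be chosen independently of $M$. The rounded fields $\tilde\Gamma^v$ retain the local equality of laws. Identify $Y$ with a cyclic group.

**Sharing the values.** Given $\tilde\Gamma^v$, independently for each $A$, choose shares $(y_{i,A})_{i\in A}$ in this group uniformly subject to $\sum_{i\in A}y_{i,A}=\tilde\Gamma^v(A)$. Let $P$ be the uniform distribution on the $M$ symbols $(i,(y_{i,A})_{A\ni i})$. This defines two finitely supported priors on distributions $P$ over one finite alphabet.

Define $f$ on $m$ symbols as follows. If their indices are distinct and form a set $A$, return the real number in $Y$ corresponding to the sum of their $A$-shares. Otherwise return $0$. This $f$ is symmetric and does not depend on $P$.

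Condition on the indices of an $n$-sample, and let $D$ be the set they form. For $A\not\subseteq D$, the observed $A$-shares of distinct indices are independent and uniform, whatever the value of $\tilde\Gamma^v(A)$. Thus the conditional law of the sample depends only on $(\tilde\Gamma^v(A))_{A\subseteq D}$. The two priors therefore give the sample the same marginal law.

Finally, $\operatorname{Var}_Pf$ is half the mean squared difference of $f$ on two independent $m$-samples. As $M\to\infty$, all $2m$ indices are distinct with probability tending to $1$, and $f$ is bounded uniformly in $M$. By (10) and (6), any $C$ that is a valid factor for all these statistics satisfies $R-\varepsilon\le C(1+\varepsilon)$. For $C<R$, this fails when $\varepsilon$ is small. ∎

## 6. Proof of Theorem 4

Let $W_p(x,y)=\mathbf 1\{x\le p,\ y\le p\}$. Each vertex is marked independently with probability $p$. The marked vertices form a clique, and the others are isolated. Let $f$ be the indicator that more than $m/2$ vertices are non-isolated. Since $m\ge2$, we have $f(G_m)=\mathbf 1\{N>m/2\}$, where $N$ is the number of marked vertices in $[m]$.

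Fix $0<\varepsilon<1$, and use subscripts $0$ and $\pm$ for $p=\frac12$ and $p=\frac{1\pm\varepsilon}2$. Every mark sequence $x\in\{0,1\}^n$ satisfies
$$\sqrt{P_+(x)P_-(x)}=(1-\varepsilon^2)^{n/2}P_0(x).$$
If $V\ge0$ has factor $C$, Cauchy–Schwarz gives
$$(1-\varepsilon^2)^{n/2}\sigma_0^2\le(1-\varepsilon^2)^{n/2}E_0V\le\sqrt{E_+V\,E_-V}\le C\max(\sigma_+^2,\sigma_-^2).$$

We have $\sigma_0^2\ge3/16$, because $P_0(N>m/2)\in[\frac14,\frac12]$. Using $2^{-m}\binom mt\le m^{-1/2}$ and summing a geometric series,
$$\sigma_\pm^2\le P_+(N\le m/2)=(1-\varepsilon^2)^{m/2}\sum_{t\le m/2}2^{-m}\binom mt\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^{m/2-t}\le\frac{(1-\varepsilon^2)^{m/2}}{\varepsilon\sqrt m}.$$
Therefore $C\ge\frac3{16}\,\varepsilon\sqrt m\,(1-\varepsilon^2)^{d/2}$. Take $\varepsilon=(d+1)^{-1/2}$. Then $(1-\varepsilon^2)^{d/2}\ge e^{-1/2}$, and $\frac3{16}e^{-1/2}>\frac19$. ∎
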